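\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\Zp}{\mathbb{Z}_{+}}

\begin{document}
\title[Central frame representations]{Central Frame Representations and Hyperinvariance: a Correction with a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dynamical frames, semigroups, central frame representation, hyperinvariant subspace, lacunary series}

\begin{abstract}
A frame representation $\pi$ of a semigroup is central when any two of its frame vectors are equivalent. The main theorem of a paper of Bailey, Han, Kornelson, Larson and Liu asserts that this happens exactly when the analysis operator of every frame vector has a range that is co-hyperinvariant for the left regular representation $\lambda$. That theorem cannot be proved as stated, because the condition is necessary but not sufficient. We prove necessity in a few lines and refute sufficiency with two $2\times2$ matrices. The same few lines give a correct characterization, for the same class of semigroups, in which $\lambda$ is replaced by $\lambda\oplus\pi$. We also identify three settings where the original statement is true. For $\Zp^k$ with $k\geq2$, Dan, Guo and Li recently derived non-central representations from a theorem of Hedenmalm on the Bergman space. We give an explicit one, using only the Schur test and a Neumann series.
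\end{abstract}

\maketitle

\section{Introduction}

In dynamical sampling \cite{ACMT} one tries to reconstruct a vector from measurements taken while the vector evolves. The reconstruction is stable when a certain operator orbit is a frame. It is therefore natural to ask how many essentially different frames can arise as orbits of a given family of operators.

A countable family $\{f_n\}_{n\in I}$ in a Hilbert space $H$ is a {\it Bessel sequence} if its {\it analysis operator} $\Theta y=\{\langle y,f_n\rangle\}_{n\in I}$ is bounded from $H$ to $\ell^2(I)$. It is a {\it frame} if $\Theta$ is also bounded below, or equivalently if the {\it synthesis operator} $\Theta^*$ is onto. Two frames are {\it equivalent} if a bounded invertible operator carries one to the other term by term.

Han and Larson \cite{HL} determined the group representations whose frame orbits are all equivalent. Christensen, Hasannasab and Philipp \cite{CHP} showed that two frames $\{A^n\xi\}_{n\ge0}$ and $\{A^n\eta\}_{n\ge0}$ are always equivalent. Bailey, Han, Kornelson, Larson and Liu \cite[Theorem 2.7]{BHKLL} then stated a characterization for all left cancellative semigroups in terms of co-hyperinvariant subspaces of the left regular representation, and they deduced that uniqueness holds for every commuting $k$-tuple. (Statement numbers from \cite{BHKLL} refer to the arXiv version.) However, Dan, Guo and Li \cite{DGL} have since found commuting pairs with inequivalent frame orbits, using Hedenmalm's invariant subspaces of index two in the Bergman space \cite{Hed}. Combined with \cite[Lemma 3.3]{BHKLL}, their result already contradicts the characterization, so the first counterexample is theirs.

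There is consequently no proof, simple or otherwise, of \cite[Theorem 2.7]{BHKLL} at full strength. Our purpose is to settle by short arguments what remains of it. In Section 2 we work with kernels of synthesis operators instead of model spaces. One perturbation argument then yields both the valid implication and a corrected equivalence, with no extra hypothesis on the semigroup (Theorem \ref{main}). A two-dimensional example refutes the other implication and locates the gap in its proof (Theorem \ref{small}), and Proposition \ref{valid} restores that implication in three cases. In Section 3 we turn to commuting operators and give an explicit counterexample that needs no Bergman space theory (Theorem \ref{shift}).

\section{A Characterization of Central Frame Representations}

Throughout, $\cS$ is a countable semigroup with identity $e$ and with left cancellation: $st=st'$ implies $t=t'$. Hilbert spaces are complex and separable. A {\it representation} is a multiplicative map $\pi:\cS\to B(H)$ with $\pi(e)=I$, and $\pi(\cS)'$ denotes its commutant. The {\it left regular representation} acts on $\ell^2(\cS)$ by the isometries $\lambda(s)\delta_t=\delta_{st}$.

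We call $x\in H$ a {\it Bessel vector} or a {\it frame vector} if $\{\pi(s)x\}_{s\in\cS}$ is a Bessel sequence or a frame, respectively. Its analysis operator is denoted by $\Theta_x$, and we put
$$
C_x=\Theta_x^*,\qquad N_x=\ker C_x=\Theta_x(H)^\perp .
$$
Thus $C_x\delta_s=\pi(s)x$. A {\it frame representation} is a representation that has a frame vector.

\begin{defi}
Frame vectors $\xi$ and $\eta$ are {\it equivalent} if $\eta=T\xi$ for some invertible $T\in\pi(\cS)'$. A frame representation is {\it central} if it has only one equivalence class of frame vectors.
\end{defi}

\begin{defi}
A closed subspace is {\it hyperinvariant} for a representation $\sigma$ if both $\sigma(\cS)$ and $\sigma(\cS)'$ leave it invariant. Its orthogonal complement is then called {\it co-hyperinvariant}. The orthogonal complement of a $\sigma(\cS)$-invariant subspace is called {\it co-invariant}.
\end{defi}

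These notions do not change if $\sigma(\cS)$ is replaced by the weakly closed algebra it generates, as is done in \cite{BHKLL}. The assertion of \cite[Theorem 2.7]{BHKLL} is that a frame representation $\pi$ is central if and only if
\begin{equation}\tag{CH}\label{CH}
\Theta_\xi(H)\text{ is co-hyperinvariant for $\lambda$, for every frame vector $\xi$.}
\end{equation}

By an {\it intertwiner} we mean a bounded operator $X:\ell^2(\cS)\to H$ with $X\lambda(s)=\pi(s)X$ for all $s$. We begin with two standard facts (cf. \cite{HL,DGL}).

\begin{lem}\label{basic}
Let $\pi:\cS\to B(H)$ be a representation.
\begin{itemize}
\item[(i)] The intertwiners are exactly the operators $C_x$ with $x$ a Bessel vector. In particular, each $N_x$ is invariant under $\lambda(\cS)$.
\item[(ii)] Frame vectors $\xi$ and $\eta$ are equivalent if and only if $N_\xi=N_\eta$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $C_x\lambda(s)\delta_t=\pi(st)x=\pi(s)C_x\delta_t$. Conversely, an intertwiner satisfies $X\delta_s=\pi(s)X\delta_e$, so $x=X\delta_e$ is a Bessel vector and $X=C_x$.

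(ii) If $\eta=T\xi$ with $T\in\pi(\cS)'$ invertible, then $C_\eta=TC_\xi$ and the kernels agree. If the surjections $C_\xi$ and $C_\eta$ have the same kernel, then $C_\eta=TC_\xi$ for a bounded invertible $T$, by the open mapping theorem. Hence $T\xi=\eta$. Also $T\pi(s)C_\xi=C_\eta\lambda(s)=\pi(s)TC_\xi$, so $T\in\pi(\cS)'$.
\end{proof}

Here is the corrected characterization.

\begin{theo}\label{main}
For a frame representation $\pi:\cS\to B(H)$ the following are equivalent:
\begin{itemize}
\item[(i)] $\pi$ is central.
\item[(ii)] For every frame vector $\xi$, every intertwiner vanishes on $N_\xi$.
\item[(iii)] For every frame vector $\xi$, the subspace $\Theta_\xi(H)\oplus H$ is co-hyperinvariant for $\lambda\oplus\pi$.
\end{itemize}
Moreover, these conditions imply \eqref{CH}.
\end{theo}

\begin{proof}
(i)$\Rightarrow$(ii). Let $C_x$ be an intertwiner. For small $\varepsilon>0$ the operator $\Theta_\xi+\varepsilon\Theta_x$ is bounded below, so $\xi+\varepsilon x$ is a frame vector. By (i), $C_\xi+\varepsilon C_x$ has kernel $N_\xi$. Hence $C_xN_\xi=0$.

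(ii)$\Rightarrow$(i). Any two frame vectors satisfy $N_\xi\subseteq N_\eta$ and $N_\eta\subseteq N_\xi$.

(ii)$\Rightarrow$\eqref{CH}. If $U\in\lambda(\cS)'$, then $C_\xi U$ is an intertwiner. So $C_\xi UN_\xi=0$, that is, $UN_\xi\subseteq N_\xi$.

(ii)$\Leftrightarrow$(iii). The orthogonal complement of $\Theta_\xi(H)\oplus H$ is the invariant subspace $N_\xi\oplus0$. An operator commuting with $\lambda\oplus\pi$ maps $f\oplus0$ to $Uf\oplus Xf$, where $U\in\lambda(\cS)'$ and $X$ is an intertwiner. Every such pair occurs, through the operator $f\oplus y\mapsto Uf\oplus Xf$. So (iii) says that \eqref{CH} and (ii) both hold, and we have seen that (ii) implies \eqref{CH}.
\end{proof}

\begin{rem}
Condition (ii) says that $\Theta_x(H)\subseteq\Theta_\xi(H)$ for all Bessel vectors $x$. It comes from the group case \cite{HL} and also appears in \cite[Corollary 2.9]{BHKLL}. Small perturbations of a synthesis operator by rank-one intertwiners are used in \cite{DGL}.
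\end{rem}

Condition \eqref{CH} tests only the intertwiners of the form $C_\xi U$. There may be very few of these.

\begin{theo}\label{small}
There is a countable unital left cancellative semigroup with a frame representation on $\mathbb C^2$ that satisfies \eqref{CH} and is not central.
\end{theo}

\begin{proof}
Let $\cS$ consist of an identity $e$ and all pairs $(w,i)$, where $w$ is a nonempty word in the letters $a,b$, of length $|w|$, and $1\le i\le|w|$. Multiply pairs by
$$
(v,i)(w,j)=(vw,j).
$$
This product is associative. It is left cancellative, since $t$ can be read off from $s$ and $st$.

We claim that $\lambda(\cS)'=\mathbb CI$. Let $U\in\lambda(\cS)'$ and $\phi=U\delta_e$. Then $U\delta_s=\lambda(s)\phi$, so $\langle U\delta_s,\delta_{st}\rangle=\phi(t)$ for all $s,t$. Fix $t\ne e$. The $n$ elements $s=(a^n,i)$, $1\le i\le n$, all give the same product $r=st$. Therefore
$$
n|\phi(t)|^2\le\|U^*\delta_r\|^2\le\|U\|^2\qquad(n\ge1).
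$$
Thus $\phi$ is a multiple of $\delta_e$ and $U$ is a scalar. It follows that every frame representation of $\cS$ satisfies \eqref{CH}.

Let $\pi(e)=I$, and let $\pi(w,i)$ be the matrix obtained from $w$ by substituting
$$
A=\begin{pmatrix}0&0\\ 1/2&0\end{pmatrix}\ \text{ for } a,\qquad
B=\begin{pmatrix}0&1/2\\ 0&0\end{pmatrix}\ \text{ for } b .
$$
This is a representation, and $\sum_s\|\pi(s)\|^2\le1+\sum_{n\ge1}n2^n4^{-n}<\infty$. So every vector is a Bessel vector. The standard basis vectors $x_1$ and $x_2$ have orbits that span $\mathbb C^2$, so both are frame vectors. They are not equivalent, because $Ax_1\ne0$ while $Ax_2=0$.
\end{proof}

\begin{rem}
The gap in \cite{BHKLL} is in the proof of Lemma 2.6, where a Bessel vector for the compression of $\lambda$ to $\Theta_\xi(H)$ is taken to be a Bessel vector for $\lambda$. In the example above, the Bessel vectors of the compression form a two-dimensional space, while those of $\lambda$ are the multiples of $\delta_e$.
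\end{rem}

We next give three cases where \eqref{CH} is sufficient. The second uses the commutant lifting theorem (\cite{SF} for $k=1$, \cite{Pop} in general) in the following form. {\it Let $V_1,\dots,V_k$ be isometries on a Hilbert space $L$ with mutually orthogonal ranges, and let $P$ be the orthogonal projection onto a closed subspace invariant under each $V_i^*$. If $Y:L\to PL$ is bounded and $YV_i=PV_iY$ for all $i$, then $Y=PU$ for some $U\in B(L)$ commuting with each $V_i$.}

\begin{prop}\label{valid}
In each of the following cases, a frame representation $\pi:\cS\to B(H)$ is central if and only if it satisfies \eqref{CH}:
\begin{itemize}
\item[(i)] $\cS$ is a group (cf. \cite{HL}).
\item[(ii)] $\cS$ is the free unital semigroup on $k\geq 1$ generators.
\item[(iii)] $\cS$ also has right cancellation, and the finite-dimensional co-invariant subspaces of $\pi$ have dense span in $H$.
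\end{itemize}
\end{prop}

\begin{proof}
Necessity is part of Theorem \ref{main}. Assume \eqref{CH}, and let $\xi,\eta$ be frame vectors. By symmetry and Lemma \ref{basic}, it is enough to show that $C_\eta N_\xi=0$.

For (i) and (ii), let $P$ be the orthogonal projection onto $K=\Theta_\xi(H)$, and put $Y=(C_\xi|_K)^{-1}C_\eta$. Since $C_\xi P=C_\xi$, we have
$$
C_\xi Y\lambda(s)=\pi(s)C_\xi Y=C_\xi P\lambda(s)Y,
$$
and so $Y\lambda(s)=P\lambda(s)Y$. It follows that $Y=PU$ for some $U\in\lambda(\cS)'$. Indeed, in case (i) the space $K$ is invariant under $\lambda(s)=\lambda(s^{-1})^*$ and we take $U=Y$. In case (ii) we apply the lifting theorem to the images of the generators under $\lambda$. Now $C_\eta N_\xi=C_\xi UN_\xi=0$ by \eqref{CH}.

For (iii), the formula $\rho(t)\delta_s=\delta_{st}$ defines an isometry in $\lambda(\cS)'$, and $C_\xi\rho(t)=C_{\pi(t)\xi}$. By \eqref{CH} we have $\rho(t)N_\xi\subseteq N_\xi$. Hence $C_xN_\xi=0$ for every $x$ in the dense subspace $H_0=\operatorname{span}\pi(\cS)\xi$. Let $Q$ be the orthogonal projection onto a finite-dimensional co-invariant subspace. Then $QH_0=QH$, so $Q\eta=Qx$ for some $x\in H_0$. From $Q\pi(s)=Q\pi(s)Q$ we get $QC_\eta=QC_x$, and thus $QC_\eta N_\xi=0$. The ranges of these projections have dense span, so $C_\eta N_\xi=0$.
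\end{proof}

\section{Dynamical frames by commuting operators}

When $\cS$ is commutative we have $\rho=\lambda$, so the last argument does not need \eqref{CH}. This gives an extension of the finite-dimensional result \cite[Proposition 3.2]{BHKLL} for the semigroups considered here.

\begin{coro}
Let $\pi:\cS\to B(H)$ be a frame representation with $\cS$ commutative. If its finite-dimensional co-invariant subspaces have dense span in $H$, then $\pi$ is central.
\end{coro}

Now let $\cS=\Zp^k$, where $\Zp=\{0,1,2,\dots\}$. Its representations are the maps $s\mapsto A_1^{s_1}\cdots A_k^{s_k}$ given by commuting $k$-tuples. The next lemma is essentially \cite[Lemma 3.3]{BHKLL}, which is correct. We include the usual Fej\'er kernel argument for completeness.

\begin{lem}\label{fejer}
Every frame representation of $\Zp^k$ satisfies \eqref{CH}.
\end{lem}

\begin{proof}
Write $|s|=s_1+\dots+s_k$ and define unitaries by $W_\theta\delta_s=e^{i|s|\theta}\delta_s$. Let $U\in\lambda(\cS)'$ and $\phi=U\delta_0$. Since $W_\theta\lambda(s)W_\theta^*=e^{i|s|\theta}\lambda(s)$, the operators $W_\theta UW_\theta^*$ lie in $\lambda(\cS)'$. They depend strongly continuously on $\theta$, so their averages $U_n$ against the Fej\'er kernels lie in $\lambda(\cS)'$ and converge strongly to $U$. Moreover,
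$$
U_n=\sum_{|s|\le n}\Big(1-\frac{|s|}{n+1}\Big)\phi(s)\lambda(s),
$$
because both sides commute with $\lambda(\cS)$ and agree at $\delta_0$. Hence $U$ preserves every closed $\lambda(\cS)$-invariant subspace.
\end{proof}

For $k=1$, this lemma and Proposition \ref{valid}(ii) recover the theorem of \cite{CHP}. For $k\geq2$ we use a pair $(T,T)$ in which $T$ has an eigenvector, as Dan, Guo and Li do. In place of Hedenmalm's theorem we use a lacunary series. Such series are a known source of invariant subspaces of large index \cite{AB}, and the vector $\xi$ below is modelled on Rolewicz's construction of dense orbits \cite{Rol}.

Let $H$ be the Hilbert space with orthogonal basis $\{u_m\}_{m\ge1}$, where $\|u_m\|=m^{1/4}$. Let $T$ be the backward shift, so that $Tu_1=0$ and $Tu_m=u_{m-1}$ for $m\geq2$. It is a contraction, and it is onto because the forward shift is bounded. Put
$$
p_j=2\cdot16^j,\qquad \xi=\sum_{j\ge1}8^{-j}u_{p_j}\in H .
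$$

\begin{theo}\label{shift}
The families $\{T^{a+b}\xi\}_{a,b\ge0}$ and $\{T^{a+b}T\xi\}_{a,b\ge0}$ are inequivalent frames for $H$. Consequently, for every $k\ge2$ the $k$-tuple $(T,T,0,\dots,0)$ defines a frame representation of $\Zp^k$ that satisfies \eqref{CH} and is not central.
\end{theo}

\begin{proof}
For $y\in H$ we have
$$
\sum_{a,b\ge0}|\langle y,T^{a+b}\xi\rangle|^2=\sum_{n\ge0}(n+1)|\langle y,T^n\xi\rangle|^2 .
$$
So $\xi$ is a frame vector provided that $C\delta_n=\sqrt{n+1}\,T^n\xi$ defines a bounded operator from $\ell^2(\Zp)$ onto $H$.

{\it $C$ is bounded.} With respect to the orthonormal bases $\{\delta_n\}$ and $\{m^{-1/4}u_m\}$, the $(m,n)$ entry of $C$ is zero unless $m+n=p_j$ for some $j$. In that case it equals
$$
8^{-j}(n+1)^{1/2}m^{1/4}=2^{3/4}\Big(\frac{n+1}{p_j}\Big)^{1/2}\Big(\frac m{p_j}\Big)^{1/4},
$$
and both fractions are at most $1$. Since $p_{j+1}=16p_j$, each row sum is at most $2^{3/4}\sum_{d\ge0}2^{-d}$ and each column sum is at most $2^{3/4}\sum_{d\ge0}4^{-d}$. By the Schur test, $C$ is bounded.

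{\it $C$ is onto.} For $m\ge1$ define $j=j(m)$ and $n=n(m)$ by
$$
16^{j-1}\le m<16^j,\qquad n=p_j-m .
$$
Then $16^j<n<2\cdot16^j$. In particular $T^nu_{p_i}=0$ for $i<j$, and so
\begin{equation}\label{orbit}
8^jT^n\xi=u_m+\sum_{d\ge1}8^{-d}u_{p_{j+d}-n}.
\end{equation}
Define $R:H\to\ell^2(\Zp)$ and $E_d:H\to H$ $(d\ge1)$ on the basis by
$$
Ru_m=\frac{8^j}{\sqrt{n+1}}\,\delta_n,\qquad E_du_m=u_{p_{j+d}-n}.
$$
The number $n$ determines $j$ and hence $m$. For fixed $d$ the same is true of $p_{j+d}-n$, which lies between $16^{j+d}$ and $2\cdot16^{j+d}$. So each of these maps sends $\{u_m\}$ to an orthogonal family. Furthermore,
$$
\|u_m\|\ge2^{j-1},\qquad \|Ru_m\|\le2^j,\qquad \|E_du_m\|\le2^{1/4}\,2^{j+d}.
$$
Therefore $\|R\|\le2$ and $\|E_d\|\le2^{5/4}\,2^d$. The operator $E=\sum_{d\ge1}8^{-d}E_d$ thus has norm at most $2^{5/4}/3<1$. By \eqref{orbit} we have $CR=I+E$, which is invertible. Hence $C$ is onto.

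We have shown that $\xi$ is a frame vector for the pair $(T,T)$. Since $T$ is onto, so is $C_{T\xi}=TC_\xi$, and $T\xi$ is a frame vector too. Since $T$ is not injective and $C_\xi$ is onto, $N_{T\xi}$ is strictly larger than $N_\xi$. By Lemma \ref{basic} the two vectors are not equivalent. Appending zero operators to the pair only adds zero vectors to the orbits, and \eqref{CH} holds by Lemma \ref{fejer}.
\end{proof}

\begin{coro}
Centrality and \eqref{CH} are equivalent for all frame representations of $\Zp^k$ if and only if $k=1$.
\end{coro}

\begin{rem}
In Theorem \ref{shift} no bounded operator commuting with $T$, invertible or not, maps $T\xi$ to $\xi$, since that would force $N_{T\xi}\subseteq N_\xi$. So Lemma 2.6, Corollaries 2.8 and 2.9, Proposition 3.1, and Theorems 3.4 and 3.5 of \cite{BHKLL} also fail as stated.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} E. Abakumov and A. Borichev, {\it Shift invariant subspaces with arbitrary indices in $\ell^p$ spaces}, J. Funct. Anal. {\bf 188} (2002), 1--26.

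\bibitem{ACMT} A. Aldroubi, C. Cabrelli, U. Molter and S. Tang, {\it Dynamical sampling}, Appl. Comput. Harmon. Anal. {\bf 42} (2017), 378--401.

\bibitem{BHKLL} V. Bailey, D. Han, K. Kornelson, D. Larson and R. Liu, {\it Dynamical frames and hyperinvariant subspaces}, Appl. Comput. Harmon. Anal. {\bf 81} (2026), 101824; arXiv:2505.19303.

\bibitem{CHP} O. Christensen, M. Hasannasab and F. Philipp, {\it Frame properties of operator orbits}, Math. Nachr. {\bf 293} (2020), 52--66.

\bibitem{DGL} H. Dan, K. Guo and D. Li, {\it Weighted frames and the Douglas--Foias problem}, arXiv:2610.15646 (2026).

\bibitem{HL} D. Han and D. Larson, {\it Frames, bases and group representations}, Mem. Amer. Math. Soc. {\bf 147} (2000), no. 697.

\bibitem{Hed} H. Hedenmalm, {\it An invariant subspace of the Bergman space having the codimension two property}, J. Reine Angew. Math. {\bf 443} (1993), 1--9.

\bibitem{Pop} G. Popescu, {\it Isometric dilations for infinite sequences of noncommuting operators}, Trans. Amer. Math. Soc. {\bf 316} (1989), 523--536.

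\bibitem{Rol} S. Rolewicz, {\it On orbits of elements}, Studia Math. {\bf 32} (1969), 17--22.

\bibitem{SF} B. Sz.-Nagy and C. Foias, {\it Dilatation des commutants d'op\'erateurs}, C. R. Acad. Sci. Paris S\'er. A {\bf 266} (1968), 493--495.

\end{thebibliography}

\end{document}
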